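\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}

\title{Which late changes can be detected in the preferential attachment random graph model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the affine preferential attachment graph with $m$ edges per vertex and a time-dependent parameter $\delta(t)$, when only the final unlabeled graph on $n+1$ vertices is observed. A single change is known to be detectable if and only if it has lasted for much more than $n^{1/2}$ steps. We give a necessary and sufficient condition for distinguishing \emph{any} two bounded histories that share a constant past and are arbitrary during the last $n^\gamma$ steps, $\gamma<1$: their signatures, that is their iterated integrals, must differ by much more than $n^{-1/2}$. The same distance characterizes contiguity and convergence in total variation. Every exponent $1-\frac1{2k}$ occurs as a threshold. When the number of change-points is unknown, we show that the minimal spacing needed for detection is $n^{5/6}$ for trees and $n^{1/2}$ for $m\ge2$. These rates are attained by explicit tests that count subgraphs with at most five vertices.
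\end{abstract}

\section{Introduction}

In the preferential attachment model \cite{BA}, a network grows one vertex at a time and newcomers favor vertices of high degree. In the affine version, vertex $t$ sends $m$ edges, and each one selects a vertex of degree $k$ with probability proportional to $k+\delta(t)$. The growth is often not recorded, and only the final graph is available, without arrival times. What does this graph reveal about the history $\delta(\cdot)$?

The answer is known for a history that jumps once, $\Delta_n$ steps before the end. Bet, Bogerd, Castro and van der Hofstad \cite{BBCH} detected the jump when $\Delta_n\gg n^{1/2}$ and conjectured that this is optimal. Kaddouri, Naulet and Gassiat \cite{KNG} proved impossibility for $\Delta_n=o(n^{1/3})$ and a positive initial parameter. Du, Gong and Xu \cite{DGX} then proved the conjecture. These results compare a constant with a step function. They do not say when the new value of the parameter can be estimated, when one can tell that an episode is over, or whether later changes can erase the trace of an earlier one. One criterion covers all such comparisons between late histories.

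\begin{theorem}[Informal]\label{inf1}
Two histories that equal the same constant before time $n-n^\gamma$ can be told apart from the unlabeled graph if and only if one of their iterated integrals differs by much more than $n^{-1/2}$.
\end{theorem}

The threshold $n^{1/2}$ is the first of an infinite sequence of thresholds $n^{1/2},n^{3/4},n^{5/6},n^{7/8},\dots$ that follow from this criterion. One might then expect that more and more change-points can hide longer and longer changes. This is not so.

\begin{theorem}[Informal]\label{inf2}
Suppose that at a time of order $n$ the parameter jumps between two values, each held for $\ell$ steps, and that it is arbitrary at all other times. Such histories can be told apart from constant ones if and only if $\ell\gg n^{5/6}$ when $m=1$, and if and only if $\ell\gg n^{1/2}$ when $m\ge2$.
\end{theorem}

The formal versions are Theorems~\ref{thm:main} and~\ref{thm:multi}. Section~\ref{sec:setting} defines the model and the quantities used in the statements. Section~\ref{sec:results} contains the results and the structure of the main proof, and Section~\ref{sec:discussion} discusses their scope. The proofs are completed in Appendices~\ref{app:common} to~\ref{app:rest}.

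\subsection{Related work}

The closest work is \cite{DGX}, which builds on \cite{KNG}. We take two ideas from these papers. The first, from \cite{KNG}, is to reveal the early part of the graph and use the freedom to reorder later vertices. The second, from \cite{DGX}, is that the later vertices form small components, which can be described by independent random variables. The proof in \cite{DGX} moves the change-point one step at a time and adds up the total variation distances. Such a bound does not see cancellations between different times, which are our subject here. A single change at a macroscopic or early time is studied in \cite{BJN,BBC}, and estimation of a constant parameter in \cite{GV}. Multiple change-points are treated in \cite{CWZ} when the whole evolution is observed.

Several tools come from elsewhere. Writing preferential attachment as a copying rule is classical \cite{KR}. So is the uniformity of the arrival order given the shape \cite{CX}. Our subgraph counts extend fringe subtree counts \cite{Aldous}. Hiding a few unusual items among many identically distributed ones is the principle of privacy amplification by shuffling \cite{BBGN,FMT}; see also \cite{HN}. Signatures and their algebra are due to Chen \cite{Chen} and Ree \cite{Ree}, and Thue--Morse words are the standard example of words with equal counts of short subsequences \cite{Manvel}. The identities behind Theorem~\ref{inf2} were suggested by the forcing arguments for quasirandom graphs \cite{CGW} and by quadratic obstructions in control theory \cite{BM}. No result from these papers is used without proof.

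\section{Setting, definitions and notations}\label{sec:setting}

\subsection{The model and the observation}

Fix $m\ge1$ and a compact interval $J\subset(-m,\infty)$ of positive length. A \emph{history} is a map $\delta:\{1,\dots,n\}\to J$. We use the model of \cite{BBCH,KNG}. It starts with $m$ edges from vertex $1$ to vertex $0$. For $t=2,\dots,n$, vertex $t$ has $m$ \emph{slots} $(t,1),\dots,(t,m)$, filled in this order. Slot $(t,i)$ creates an edge from $t$ to a target $v\in\{0,\dots,t-1\}$, chosen with probability
\[
 \frac{\deg(v)+\delta(t)}{\Sigma_{t,i}},\qquad \Sigma_{t,i}=(2m+\delta(t))\,t-2m+i-1,
\]
where $\deg(v)$ is the current degree. The result is a directed multigraph $G_n$. We observe its isomorphism class, whose law is denoted by $Q_\delta$. Expectations under the history $\delta$ are written $\EE_\delta$.

We encode a history by the step function
\[
 y(s)=\frac{m+\delta(\lceil ns\rceil)}{2m+\delta(\lceil ns\rceil)},\qquad 0<s\le1 .
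\]
Its values lie in $[\kappa,1-\kappa]$ for some $\kappa>0$ depending on $m$ and $J$. The value of $y$ that corresponds to a parameter $\delta_j$ is written $y_j$.

\subsection{Late histories and their signatures}

Fix $\delta_0\in J$, $\gamma\in(0,1)$ and integers $1\le\Delta_n\le n^\gamma$. Put
\[
 \tau_n=n-\Delta_n,\qquad \eps=\Delta_n/n,\qquad \theta=1-\eps .
\]
Let $\mathcal H_n$ be the set of histories with $\delta(t)=\delta_0$ for all $t\le\tau_n$. We call them \emph{late}. Nothing is assumed about their last $\Delta_n$ values.

\begin{definition}[Signature]
For $\delta\in\mathcal H_n$ and a word $w=w_1\cdots w_k$ in the alphabet $\{0,\dots,m\}$, let
\[
 S_w(\delta)=\int_{\theta<s_1<\dots<s_k<1}y(s_1)^{w_1}\cdots y(s_k)^{w_k}\dd s_1\cdots\mathrm ds_k .
\]
The \emph{signature distance} between two late histories is
\[
 d_n(\delta,\delta')=\sqrt n\,\sup_w|S_w(\delta)-S_w(\delta')| .
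\]
\end{definition}

Fix an integer $K>1/(2-2\gamma)$, so that $\sqrt n\,\eps^K\to0$. Since $0\le S_w\le\eps^{|w|}$, only the finitely many words of length less than $K$ matter.

\subsection{Patterns}

A \emph{pattern} $P$ is a finite tree with oriented edges in which every vertex $v$ has out-degree $o(v)\le m$. A \emph{copy} of $P$ is an injection of its vertices into those of $G_n$ such that the edges of $G_n$ with target in the image are exactly the images of the edges of $P$, each taken once. Let $\emb(P)$ be the number of copies. It depends only on the unlabeled graph. Put
\[
 \hat p_P=\frac{\emb(P)}{n\prod_v m!/(m-o(v))!}.
\]
To describe its mean, define for any history
\[
 \rho(s)=\exp\Big(-\int_s^1\frac{y(u)}u\dd u\Big),\qquad \omega_r(s)=y(s)+\frac rm\,(1-y(s)),
\]
\begin{equation}\label{eq:pP}
 p_P(\delta)=\int\prod_{v}\rho(s_v)^{m-o(v)}\prod_{v\to u}\omega_{r(v,u)}(s_v)\ \prod_v\mathrm ds_v .
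\end{equation}
The integral is over times $s_v\in(0,1)$ with $s_u<s_v$ for each edge $v\to u$ of $P$. The \emph{rank} $r(v,u)$ is the number of edges $v'\to u$ of $P$ with $s_{v'}<s_v$.

\subsection{Further notations}

The letters $C,c$ denote positive constants that may change from line to line. They may depend on the fixed parameters and on a fixed pattern, but never on $n$ or on the history. Inequalities are claimed for $n$ large enough. Histories depend on $n$, although the notation does not show it. We write $|P|$ for the number of vertices of a graph $P$, and $\TV$ for the total variation distance.

\section{Main results}\label{sec:results}

\subsection{Two arbitrary late histories}

\begin{theorem}\label{thm:main}
Let $\delta,\delta'\in\mathcal H_n$ and $d_n=d_n(\delta,\delta')$. As $n\to\infty$:
\begin{enumerate}
\item $\TV(Q_\delta,Q_{\delta'})\to0$ if and only if $d_n\to0$;
\item $Q_\delta$ and $Q_{\delta'}$ are mutually contiguous if and only if $d_n$ is bounded;
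\item $\TV(Q_\delta,Q_{\delta'})\to1$ if and only if $d_n\to\infty$.
\end{enumerate}
Moreover, there is an estimator $\hat\delta\in\mathcal H_n$, computed from counts of patterns of bounded size, such that $\sup_{\delta\in\mathcal H_n}\EE_\delta[d_n(\hat\delta,\delta)^2]=O(1)$.
\end{theorem}

Thus the unlabeled graph determines the signature of a late history up to an error of order $n^{-1/2}$, and it cannot separate two histories whose signatures are closer than that.

Here are two applications. Fix $\delta_1\in J\setminus\{\delta_0\}$. Let $u_1$ and $v_1$ be blocks of $\ell_n$ steps with values $\delta_0$ and $\delta_1$ respectively. Define by concatenation $u_{k+1}=u_kv_k$ and $v_{k+1}=v_ku_k$.

\begin{corollary}\label{cor:TM}
Fix $k\ge1$ and suppose $2^{k-1}\ell_n\le n^\gamma$. Let $\delta$ and $\delta'$ end with $u_k$ and $v_k$ respectively, and equal $\delta_0$ before. The three alternatives of Theorem~\ref{thm:main} hold with $d_n$ replaced by $\ell_n/n^{1-1/(2k)}$.
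\end{corollary}

The case $k=1$ recovers the threshold of \cite{BBCH,DGX}. For $k=2$, one must decide whether an episode of length $\ell_n$ is still in progress or ended $\ell_n$ steps ago. This is possible exactly when $\ell_n\gg n^{3/4}$.

\begin{corollary}\label{cor:est}
Let $\delta_0$ be known, let $\alpha>0$ be small enough, and suppose $2\ell_n\le n^\gamma$. Consider the histories that jump from $\delta_0$ to $\delta_1$ after time $n-\ell$, where $\ell\in[\ell_n,n^\gamma]$ and $\delta_1\in J$ are unknown and $|\delta_1-\delta_0|\ge\alpha$. A uniformly consistent estimator of $\delta_1$ exists if and only if $\ell_n/n^{3/4}\to\infty$ when $m=1$, and if and only if $\ell_n/n^{1/2}\to\infty$ when $m\ge2$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

\subsection{Structure of the proof of Theorem~\ref{thm:main}}

\subsubsection{Impossibility}

The likelihood of the unlabeled graph is a sum over arrival orders, and we do not try to evaluate it. We build $G_n$ from uniform pointers, whose law essentially ignores the history, and independent marks, which carry all the information about it. The pointers split the last $\beta n$ vertices into small components, for a small constant $\beta$. It is enough to observe how many marked components there are of each kind.

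Most components contain no vertex born after $\tau_n$. Their marks form a multinomial noise of order $\sqrt n$, which is the same under both histories. The other components add a shift to this noise. The mean of the shift is governed by the signature, and its fluctuations are too small to be seen. This gives the following bound, proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Let $\delta,\delta'\in\mathcal H_n$ with $d_n=d_n(\delta,\delta')$ bounded. For every fixed $L>0$ and every sequence of tests $\phi_n\in[0,1]$ based on the unlabeled graph,
\[
 \EE_\delta\phi_n\le e^L\,\EE_{\delta'}\phi_n+\frac{C(d_n+d_n^2)}L+o(1),
\]
where $C$ does not depend on $L$.
\end{proposition}

\subsubsection{Reading the signature from the graph}

Pattern densities can be estimated at rate $n^{-1/2}$, and they determine the signature in a Lipschitz way. These two facts are proved in Appendices~\ref{app:common} and~\ref{app:inv}.

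\begin{proposition}\label{prop:moments}
For every pattern $P$ and every history $\delta$, late or not,
\[
 |\EE_\delta\hat p_P-p_P(\delta)|\le\frac{C\log n}n,\qquad \Var_\delta(\hat p_P)\le\frac Cn .
\]
\end{proposition}

\begin{proposition}\label{prop:inv}
There is a finite set $\mathcal P$ of patterns, depending only on $m$ and $K$, such that for all $\delta,\delta'\in\mathcal H_n$,
\[
 d_n(\delta,\delta')\le C\sqrt n\,\Big(\max_{P\in\mathcal P}|p_P(\delta)-p_P(\delta')|+\eps^K\Big).
\]
\end{proposition}

\subsubsection{Conclusion of the proof}

If $d_n$ is bounded, apply Proposition~\ref{prop:lower} with $L$ large, in both directions. This gives mutual contiguity. If $d_n\to0$, apply it with $L$ small. This gives $\TV(Q_\delta,Q_{\delta'})\to0$.

By Propositions~\ref{prop:moments} and~\ref{prop:inv}, for some $P\in\mathcal P$ the means of $\sqrt n\,\hat p_P$ under the two histories differ by $g_n\ge c\,d_n-o(1)$. Let $T,T'$ be the two values of this statistic in a maximal coupling. By Cauchy--Schwarz and the variance bound,
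\[
 g_n\le\EE|T-T'|\le\TV(Q_\delta,Q_{\delta'})^{1/2}\,(g_n+C).
\]
So $d_n\to\infty$ implies $\TV\to1$, and $\TV\to0$ implies $d_n\to0$. The two remaining implications follow by passing to subsequences, because contiguity excludes $\TV\to1$.

Finally, let $\hat\delta$ minimize $\max_{P\in\mathcal P}|p_P(\cdot)-\hat p_P|$ over the compact set $\mathcal H_n$. Then
\[
 \max_{P\in\mathcal P}|p_P(\hat\delta)-p_P(\delta)|\le2\max_{P\in\mathcal P}|\hat p_P-p_P(\delta)|,
\]
and the same two propositions bound the risk of $\hat\delta$. \qed

\subsection{An unknown number of change-points}

We now drop the assumptions that the history is late and that the null parameter is known. Fix $\theta_0\in(0,1)$ and a jump size $\alpha>0$ at most the length of $J$. Let $\mathcal A_n(\ell)$ be the set of histories for which there is an integer $\tau$ such that:
\begin{itemize}
\item $\theta_0n\le\tau-\ell$ and $\tau+\ell\le n$;
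\item $\delta$ is constant on $(\tau-\ell,\tau]$ and on $(\tau,\tau+\ell]$, with values that differ by at least $\alpha$.
\end{itemize}
The history is arbitrary at all other times. The minimax testing risk is
\[
 R_n(\ell)=\inf_\phi\Big\{\sup_{\delta\text{ constant}}\EE_\delta\phi+\sup_{\delta\in\mathcal A_n(\ell)}\EE_\delta(1-\phi)\Big\},
\]
where $\phi$ ranges over tests based on the unlabeled graph.

\begin{theorem}\label{thm:multi}
Let $\ell_n^*=n^{5/6}$ if $m=1$ and $\ell_n^*=n^{1/2}$ if $m\ge2$. Let $1\le\ell_n\le(1-\theta_0)n/2$. Then $R_n(\ell_n)\to0$ if and only if $\ell_n/\ell_n^*\to\infty$. If $\ell_n/\ell_n^*\to0$, then $R_n(\ell_n)\to1$.
\end{theorem}

The test for trees rests on an exact identity. Consider the four patterns on $\{0,1,2,3\}$ with edges
\[
 a=\{1\to0,\,2\to1,\,3\to2\},\qquad b=\{1\to0,\,2\to1,\,3\to1\},
\]
\[
 c=\{1\to0,\,2\to0,\,3\to1\},\qquad d=\{1\to0,\,2\to0,\,3\to0\}.
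\]
For $m=1$, every history and every real $z$,
\begin{equation}\label{eq:sos}
 2p_a-z\Big(\frac{p_b}2+p_c\Big)+z^2\Big(\frac{p_c}2+\frac{p_d}6-\frac{p_b}4\Big)
 =\int_0^1\Big(\int_0^s\rho\Big)\,y(s)\Big(\int_s^1(y-z)\Big)^2\mathrm ds .
\end{equation}
The left side can be estimated from the tree. The right side vanishes only when $y\equiv z$, and no part of the history can cancel the contribution of another part. The identity and the theorem are proved in Appendix~\ref{app:multi}.

\section{Discussions and perspectives}\label{sec:discussion}

The gap between trees and graphs comes from the alphabet. When $m\ge2$, two edges of the same vertex are drawn with the same parameter. The signature then contains $\int y^2$, so upward and downward changes cannot offset each other. When $m=1$, the first quantity that cannot be offset is the square of the \emph{integrated} change, which is of order $(\ell/n)^3$. Comparing it with $n^{-1/2}$ gives the exponent $5/6$.

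We observe edge directions, as in \cite{KNG}, but the results also hold without them. This is clear for the lower bounds. For the upper bounds, count the induced undirected copies of $P$ in which each vertex has degree $m$ plus its in-degree in $P$. Such a copy, if it avoids vertex $0$, has the prescribed in-degrees. These determine the orientation of a tree and leave no room for other incoming edges. So this count differs from $\emb(P)$ by $O(1)$.

Theorem~\ref{thm:main} does not give the limit of the total variation distance when $d_n\asymp1$. It also does not cover windows of length $n^{1-o(1)}$. There, words of unbounded length matter, and a sharp criterion would have to weigh them.

\appendix

\section{Proof elements common to both bounds}\label{app:common}

\subsection{A representation by independent choices}\label{app:choices}

Let the slots make independent choices, as follows. Slot $(t,i)$ chooses either a vertex of $\{0,\dots,t-1\}$, each with weight $m+\delta(t)$, or an earlier slot, each with weight $1$. The total weight is
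\[
 t(m+\delta(t))+m(t-2)+i-1=\Sigma_{t,i}.
\]
The target of the slot is the chosen vertex, or the target of the chosen slot. A vertex $v<t$ is the target of exactly $\deg(v)-m$ earlier slots. It is therefore selected with total weight $\deg(v)+\delta(t)$, and this construction produces $G_n$.

\subsection{Proof of Proposition~\ref{prop:moments}}

A copy of $P$ is connected and its vertices have degree at most $m+|P|$. Hence any given vertex belongs to at most $C$ copies.

\emph{Variance.} Change the choice of one slot, so that its target changes from $u$ to $u'$. The slots that copy it, directly or not, also move from $u$ to $u'$. All other targets stay the same. Whether an injection is a copy depends only on the edges entering its image. So only copies containing $u$ or $u'$ are affected, and $\emb(P)$ changes by at most $C$. The Efron--Stein inequality gives $\Var(\emb(P))\le Cn$.

\emph{Mean.} Let $k=|P|$. Fix distinct labels $t_v$ with $t_u<t_v$ for each edge $v\to u$. Put $s_v=t_v/n$ and $t_*=\min_vt_v$. The copies with $t_*$ below a large constant number $O(1)$, so we ignore them. There are $\prod_vm!/(m-o(v))!$ ways to assign slots to the edges of $P$. Fix one. The probability of obtaining this copy is a product over all slots, with factors of two kinds.

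A slot assigned to an edge $v\to u$ of rank $r$ contributes
\[
 \frac{m+r+\delta(t_v)}{\Sigma_{t_v,i}}=\frac{\omega_r(s_v)}{ns_v}\,(1+O(1/t_*)).
\]
Any other slot $(t,i)$ must avoid the copy. If $k'$ vertices of the copy are older than $t$, and $e'$ of its edges are already present, this slot contributes
\[
 1-\frac{k'(m+\delta(t))+e'}{\Sigma_{t,i}}=\exp\Big(-\frac{k'y(t/n)+e'(1-y(t/n))/m}{t}+O(t^{-2})\Big).
\]
Multiply the factors of the second kind over the $m$ slots of every $t>t_*$. Up to a factor $1+O(1/t_*)$, each vertex $v$ contributes $\rho(s_v)^m$, and each edge leaving $v$ contributes
\[
 \exp\Big(-\int_{s_v}^1\frac{1-y(u)}u\dd u\Big)=\frac{s_v}{\rho(s_v)} .
\]
There are $k-1$ edges. The probability is therefore $n^{1-k}(1+O(1/t_*))$ times the integrand of \eqref{eq:pP}.

This integrand is bounded, and it varies by a factor $1+O(1/t_*)$ on the cell $\prod_v(s_v-1/n,s_v]$. The cells with two equal labels or with small $t_*$ have total volume $O(1/n)$. Finally, the sum of $1/t_*$ over all labels is $O(n^{k-1}\log n)$. Summing over the labels proves the claim. \qed

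\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\subsection{Problem reduction}

We split the choice of slot $(t,i)$ into two independent parts. Its \emph{mark} lies in $\{0,\dots,m\}$ and has law $\nu_{y(t/n)}$, where $\nu_y(0)=y$ and $\nu_y(j)=(1-y)/m$ for $j\ge1$. Its \emph{pointer} is one of:
\begin{itemize}
\item a vertex $u\in\{2,\dots,t-1\}$, each with weight $2m+\delta(t)$;
\item vertex $0$ or $1$, each with weight $m+\delta(t)$;
\item a slot $(t,j)$ with $j<i$, each with weight $1$.
\end{itemize}
In the first case, the slot chooses the vertex $u$ if its mark is $0$, and the slot $(u,j)$ if its mark is $j\ge1$. In the other cases it chooses the value of its pointer. The resulting weights are those of Appendix~\ref{app:choices}.

For every value of $\delta(t)$, the pointer is within $O(1/t)$ of uniform on $\{2,\dots,t-1\}$ in total variation. At a total cost $O(\Delta_n/n)=o(1)$, we may and do assume that \emph{all pointers are drawn with parameter $\delta_0$}. The history then enters only through the marks.

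Let $N=\lfloor\beta n\rfloor$, where $\beta\in(0,1/2)$ is a constant chosen below, and let $U=\{n-N+1,\dots,n\}$. Let $\Gamma$ be the directed multigraph on $U$ with an edge $t\to u$, labeled $i$, whenever the pointer of $(t,i)$ is a vertex $u\in U$. Isomorphisms are required to preserve edge labels. Each $t\in U$ carries the vector $X_t\in\mathcal X=\{0,\dots,m\}^m$ of its marks. Call a pointer of a vertex in $U$ \emph{external} if it gives no edge of $\Gamma$.

\begin{lemma}\label{lem:reduction}
(i) Any two possible values of $\Gamma$ that are isomorphic have the same probability.
(ii) The conditional law of the unlabeled graph given $(\Gamma,X)$ does not depend on the history. It depends on $(\Gamma,X)$ only through its isomorphism class as a marked graph.
\end{lemma}
\begin{proof}
For a slot $(t,i)$ with $t\in U$, each value in $U$ has weight $2m+\delta_0$. The external values are the vertices $0,\dots,n-N$ and the slots of $t$ with index $j<i$. Their weights do not depend on $t$. So $\PP(\Gamma=g)$ is a fixed normalizing constant times a product that depends only on the number of edges of $g$ with each label. This proves (i).

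Given $(\Gamma,X)$, the external pointers are independent, with laws depending only on $i$. The slots of vertices outside $U$ are independent of them and have parameter $\delta_0$. If two marked graphs are isomorphic, transport the external pointers along the isomorphism and use the same choices outside $U$. The two resulting graphs $G_n$ are isomorphic. This proves (ii).
\end{proof}

Let $\Gamma_0$ be a fixed representative of the isomorphism class of $\Gamma$. By (i), given $\Gamma_0$ we may generate the marked graph as follows. Draw $\sigma$ uniformly among the bijections from the vertices of $\Gamma_0$ to $U$ with $\sigma(u)<\sigma(v)$ for all edges $v\to u$. Then give each vertex $v$ independent marks with law $\nu_{y(\sigma(v)/n)}^{\otimes m}$.

Such a bijection amounts to a partition of $U$ into sets $\sigma(\cC)$, one for each connected component $\cC$, together with an admissible order within each component. So the partition is uniform among those with the right sizes, and the orders are uniform, mutually independent and independent of the partition.

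The \emph{shape} $H$ of a component is its isomorphism class. Let $T_H$ be the number of components of shape $H$; we only consider shapes with $T_H\ge1$. Identify each component with a fixed representative of its shape, so that its marks form a vector $X_\cC\in\mathcal X^H$. Let $Z_{H,x}$ be the number of components of shape $H$ with $X_\cC=x$. The pair $(\Gamma_0,Z)$ determines the isomorphism class of the marked graph. By (ii), \emph{it suffices to prove the proposition for tests $\phi(\Gamma_0,Z)\in[0,1]$}.

\subsection{Construction of the good event}

Let $\pi_H$ be the law on $\mathcal X^H$ of independent marks with law $\nu_{y_0}$. Choose $\Lambda\ge8m$ such that $\nu_{y_0}^{\otimes m}(x)\ge1/\Lambda$ for all $x\in\mathcal X$. Then $\pi_H(x)\ge\Lambda^{-|H|}$ and $|\mathcal X^H|\le\Lambda^{|H|}$. Set
\[
 \eta=\frac{1-\gamma}{10},\qquad \zeta=3em\beta,\qquad k_n=\frac{2\log n}{\log(1/\zeta)} .
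\]
Choose $\beta$ so small that $\zeta\le1/(2\Lambda^2)$ and $\Lambda^{k_n}\le n^\eta$.

\begin{lemma}\label{lem:components}
We have $\EE\sum_\cC|\cC|^{2K}\Lambda^{2|\cC|}\le Cn$. The event $\mathcal G$ that all components have size at most $k_n$, and that at most $3n^\eta$ shapes occur, has probability tending to one.
\end{lemma}
\begin{proof}
A pointer of a vertex in $U$ equals a given vertex with probability at most $3/n$. By counting spanning trees, the expected number of components of size $k$ is at most
\[
 \binom Nk k^{k-2}(3m/n)^{k-1}\le n\zeta^k .
\]
This gives the first claim and the bound on the sizes. A component that is not a tree has one more edge, which multiplies the bound by $3mk^2/n$. The expected number of such components is thus $O(1)$. There are at most $(8m)^k$ tree shapes of size $k$, hence at most $2n^\eta$ of size at most $k_n$.
\end{proof}

Call a component \emph{late} if $\sigma(\cC)$ contains a time after $\tau_n$. Given $\Gamma_0$, on $\mathcal G$, each component is late with probability at most
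\[
 h_n=k_n\Delta_n/N=O(n^{-10\eta}\log n).
\]
Call a shape \emph{frequent} if $T_H\ge n^{5\eta}$. Let $\mathcal E$ be the event that $\mathcal G$ holds, every late component has a frequent shape, and at most half of the components of each frequent shape are late. By Markov's inequality,
\[
 \PP(\mathcal E^c)\le\PP(\mathcal G^c)+3n^{6\eta}h_n+6n^\eta h_n\to0 .
\]

Couple the two histories by using the same $(\Gamma_0,\sigma)$ and the same marks on components that are not late. Let $V_{H,x}$ and $V'_{H,x}$ count the late components of shape $H$ with marks $x$, under $\delta$ and $\delta'$. Then
\[
 Z=V+M,\qquad Z'=V'+M .
\]
Given $(\Gamma_0,\sigma,V,V')$, the blocks $M_H$ are independent and multinomial with parameters $(R_H,\pi_H)$, where $R_H$ counts the components of shape $H$ that are not late. Put $D=V-V'$ and $\mu_{H,x}=R_H\pi_H(x)$. Note that $\sum_xD_{H,x}=0$ for each $H$. On $\mathcal E$, there are at most $3n^{2\eta}$ pairs $(H,x)$, the vector $D$ vanishes outside frequent shapes, and
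\begin{equation}\label{eq:mu}
 \mu_{H,x}\ge\tfrac12T_H\Lambda^{-|H|}\ge\tfrac12n^{4\eta}\qquad\text{for frequent }H .
\end{equation}
On $\mathcal E$, define $B=\sum_{H,x}D_{H,x}^2/\mu_{H,x}$.

\subsection{Bound on the size of the shift}

\begin{lemma}\label{lem:B}
$\EE[B\1_{\mathcal E}]\le Cd_n^2+o(1)$.
\end{lemma}
\begin{proof}
Condition on $\Gamma_0$ and assume $\mathcal G$. Fix $(H,x)$ and let $k=|H|$.

\emph{Mean of $D_{H,x}$.} It equals $T_H(q-q')$, where $q$ and $q'$ are the probabilities, under the two histories, that a given component of shape $H$ has marks $x$. Here $q$ is an average, over the admissible orders of $H$, of
\[
 \binom Nk^{-1}\sum_{t_1<\dots<t_k\text{ in }U}\ \prod_{i=1}^kg_i\big(y(t_i/n)\big).
\]
Each $g_i$ is a polynomial of degree at most $m$ that maps $[0,1]$ into itself. The absolute values of its coefficients sum to at most $2^m$.

Group the terms by the number $l$ of times after $\tau_n$. Those with $l=0$ do not depend on the history. Those with $l\ge K$ contribute at most $(k\Delta_n/N)^K$. For $1\le l<K$, the contribution is
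\[
 \sum_{\tau_n<t_1<\dots<t_l\le n}\ \prod_{i=1}^lg_{k-l+i}\big(y(t_i/n)\big)
\]
multiplied by a factor that does not depend on the history and is at most $\binom N{k-l}/\binom Nk\le(2k/N)^l$. Expand the polynomials and use
\[
 \sum_{\tau_n<t_1<\dots<t_l\le n}\ \prod_{i=1}^l y(t_i/n)^{w_i}=n^l\big(S_w+O(1/n)\big).
\]
Since $N\asymp n$, we obtain
\[
 |q-q'|\le Ck^Kn^{-1/2}\,\bar d_n,\qquad \bar d_n=d_n+\sqrt n\,\eps^K+n^{-1/2}=d_n+o(1).
\]

\emph{Variance of $D_{H,x}$.} Let $f(A)$ be the probability that a component of shape $H$ is late and has marks $x$, given that it occupies the set $A$. For a uniform $k$-subset $A$ of $U$ we have $\EE f(A)\le h_n$. Two distinct components have independent marks given their sets. These sets are distributed as two independent uniform $k$-subsets conditioned to be disjoint, an event of probability at least $1-k^2/N$. As $f\ge0$, the covariance of the two indicators is at most
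\[
 (\EE f)^2\Big(\frac1{1-k^2/N}-1\Big)\le\frac{2k^2h_n^2}N .
\]
Using $T_H\le N/k$, we get $\Var(V_{H,x})\le T_Hh_n(1+2kh_n)\le2T_Hh_n$. The same holds for $V'$, so $\Var(D_{H,x})\le8T_Hh_n$.

Combine the two estimates with the first inequality in \eqref{eq:mu}, and sum over $x$ and $H$:
\[
 \EE[B\1_{\mathcal E}\mid\Gamma_0]\le\frac{C\bar d_n^{\,2}}n\sum_\cC|\cC|^{2K}\Lambda^{2|\cC|}+Cn^{3\eta}h_n .
\]
Lemma~\ref{lem:components} completes the proof.
\end{proof}

\subsection{Shifting a multinomial vector}

\begin{lemma}\label{lem:shift}
Let $M=(M_a)$ consist of independent multinomial blocks, with $\EE M_a=\mu_a>0$. Let $D$ be an integer vector that sums to zero on each block and satisfies $|D_a|\le\mu_a/4$. Put $B=\sum_aD_a^2/\mu_a$. For all $L>0$ and all functions $\phi$ with values in $[0,1]$,
\[
 \EE\phi(M+D)\le e^L\,\EE\phi(M)+\frac{\sqrt B+4B}L+\sum_{a:D_a\ne0}\frac{16}{\mu_a}.
\]
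\end{lemma}
\begin{proof}
Call a value $z$ of $M$ good if $|z_a-\mu_a|\le\mu_a/4$ whenever $D_a\ne0$. By Chebyshev's inequality, the last sum bounds the probability that $M$ is not good. Since $D$ sums to zero on each block, for good $z$ we have
\[
 \mathcal L(z):=\log\frac{\PP(M=z)}{\PP(M=z+D)}=\sum_a\Big(\log\frac{(z_a+D_a)!}{z_a!}-D_a\log\mu_a\Big).
\]
The $a$-th term is $\operatorname{sign}(D_a)$ times a sum of $|D_a|$ numbers $\log(j/\mu_a)$, with $j$ between $z_a$ and $z_a+D_a$. Using $|\log(1+u)-u|\le u^2$ for $|u|\le1/2$, we find
\[
 \Big|\mathcal L(z)-\sum_a\frac{D_a(z_a-\mu_a)}{\mu_a}\Big|\le\sum_a\Big(\frac{2D_a^2}{\mu_a}+\frac{2|D_a|(z_a-\mu_a)^2}{\mu_a^2}\Big).
\]
At $z=M$, the linear term is centered with variance $B$. The right side has mean at most $4B$, because $\Var M_a\le\mu_a$ and $|D_a|\le D_a^2$. So $M$ is good and satisfies $\mathcal L(M)>L$ with probability at most $(\sqrt B+4B)/L$. For all other good $z$, we have $\PP(M=z)\le e^L\PP(M=z+D)$. Multiply by $\phi(z+D)$ and sum.
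\end{proof}

We can now prove Proposition~\ref{prop:lower}. By Lemma~\ref{lem:B}, the event $\mathcal E\cap\{B\le n^{4\eta}/32\}$ has probability tending to one. On this event, \eqref{eq:mu} gives $|D_{H,x}|\le\mu_{H,x}/4$, and the last sum in Lemma~\ref{lem:shift} is $O(n^{-2\eta})$. Apply that lemma, conditionally on $(\Gamma_0,\sigma,V,V')$, to the function $\phi(\Gamma_0,V'+\cdot)$. Taking expectations,
\[
 \EE\phi(\Gamma_0,Z)\le e^L\,\EE\phi(\Gamma_0,Z')+L^{-1}\EE\big[(\sqrt B+4B)\1_{\mathcal E}\big]+o(1).
\]
Lemma~\ref{lem:B} and Jensen's inequality give the result. \qed

\section{Proof of Proposition~\ref{prop:inv}}\label{app:inv}

Let $\mathcal P$ contain the finitely many patterns used below. Fix $\delta,\delta'\in\mathcal H_n$ and put
\[
 \|S-S'\|=\sup_w|S_w(\delta)-S_w(\delta')|,\qquad
 \xi=\max_{P\in\mathcal P}|p_P(\delta)-p_P(\delta')|+\eps^K+\eps\|S-S'\| .
\]
Call a bounded functional of the history \emph{controlled} if its values at $\delta$ and $\delta'$ differ by at most $C\xi$. Sums and products of controlled functionals are controlled. So are quotients whose denominator is bounded away from zero, and so is anything that is $O(\eps^K)$. We will show that $S_w$ is controlled for all $|w|<K$. Then $\|S-S'\|\le C\xi$, and the term $\eps\|S-S'\|$ can be absorbed because $\eps\to0$. This proves the proposition.

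\subsection{Two normalizing quantities}

Let $\lambda=\rho(\theta)$ and $\bar\rho=\rho/\lambda$. For $s\le\theta$ we have $\bar\rho(s)=(s/\theta)^{y_0}$, which does not depend on the late history. Let $\bar p_P$ be \eqref{eq:pP} with $\bar\rho$ in place of $\rho$, so that $p_P=\lambda^{(m-1)|P|+1}\bar p_P$. Define
\[
 \iota=\int_\theta^1y\bar\rho^{\,m-1},\qquad Y(s)=\int_s^\theta y_0\bar\rho^{\,m-1}\quad(s\le\theta),\qquad W(s)=\int_0^s\bar\rho^{\,m}.
\]
Note that $\lambda=1+O(\eps)$ and $\iota=O(\eps)$.

\begin{lemma}\label{lem:scalars}
Both $\lambda$ and $\iota$ are controlled. Hence so is $\bar p_P$ for all $P\in\mathcal P$.
\end{lemma}
\begin{proof}
Let $P_k$ be the directed path with $k$ edges, $k\in\{K,K+1\}$. All its ranks are zero. Integrating over all times but the earliest gives
\[
 k!\,p_{P_k}=\Psi_k(\lambda,\iota)+O(\eps^K),\qquad
 \Psi_k(\lambda,\iota)=\lambda^{(m-1)k+m}\int_0^\theta\bar\rho^{\,m}(Y+\iota)^k .
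\]
Put $\chi=1+(m-1)y_0$ and $a_k=\int_0^1s^{my_0}\big(y_0(1-s^\chi)/\chi\big)^k\dd s$. As $(\lambda,\iota,\theta)\to(1,0,1)$,
\[
 \partial_\lambda\Psi_k\to((m-1)k+m)\,a_k,\qquad \partial_\iota\Psi_k\to k\,a_{k-1}.
\]
The substitution $u=s^\chi$ turns $a_k$ into a Beta integral and gives $a_k/a_{k-1}=y_0k/(\chi k+my_0+1)$. The ratio of the two limits is therefore
\[
 y_0\,\frac{(m-1)k+m}{\chi k+my_0+1}.
\]
It is strictly monotone in $k$, since $(m-1)(my_0+1)-m\chi=-1$. So the Jacobian matrix of $(\Psi_K,\Psi_{K+1})$ tends to an invertible matrix, uniformly on the segment joining the two values of $(\lambda,\iota)$. Integrate it along this segment to conclude.
\end{proof}

\subsection{Isolating the late part of a pattern}

A \emph{typed forest} $F$ is a finite rooted forest, with edges directed towards the roots, in which each vertex $v$ has a type $j(v)\in\{0,\dots,m-1\}$. Two vertices are \emph{siblings} if they point to the same vertex or are both roots. For an integer $b\ge0$, define
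\[
 I_{F,b}=\int\prod_{v\in F}\big(\bar\rho^{\,m-1-j(v)}\,(yW)^{j(v)}\,\omega_{r(v)}\big)(s_v)\ \prod_v\mathrm ds_v .
\]
The integral is over times in $(\theta,1)$ that increase away from the roots. Here $r(v)$ is the number of earlier siblings of $v$, plus $b$ if $v$ is a root. We set $I_{\varnothing,b}=1$.

\begin{lemma}\label{lem:forests}
For $|F|<K$ and every fixed $b\ge0$, the functional $I_{F,b}$ is controlled.
\end{lemma}
\begin{proof}
We use induction on $|F|$. Since $I_{F,b}$ is a polynomial in $b$ of degree less than $K$, it is enough by interpolation to treat $1\le b\le K$. Build a pattern $P$ as follows:
\begin{itemize}
\item add to $F$ a vertex $*$, to which all roots point;
\item give each $v\in F$ another $j(v)$ outgoing edges, each to a new vertex with no other edge;
\item add $b$ directed paths with $K$ vertices each, and let the earliest vertex of each path, its \emph{head}, point to $*$.
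\end{itemize}
All out-degrees are at most $m$. In $\bar p_P$, integrating out one of the new vertices attached to $v$ gives the factor $y(s_v)W(s_v)$.

If a head has time after $\theta$, so do all $K$ vertices of its path. This region contributes $O(\eps^K)$, and we discard it. In the remaining region, $*$ and all heads have times before $\theta$. Integrating out the rest of a path whose head has time $s$ gives $(Y(s)+\iota)^{K-1}/(K-1)!$.

Now split the integral according to the set $F^-$ of vertices of $F$ with time before $\theta$. The other vertices of $F$ form typed forests $F_u$ that hang from the vertices $u\in F^-\cup\{*\}$. The number $b_u$ of edges that enter $u$ before time $\theta$ depends only on $F^-$ and $b$. The integral thus factorizes:
\[
 \bar p_P=\sum_{F^-}A_{F^-}(\iota)\prod_uI_{F_u,b_u}+O(\eps^K).
\]
Each $A_{F^-}$ is an integral over times before $\theta$. It is a polynomial in $\iota$ whose coefficients are nonnegative, bounded and independent of the late history. It is controlled by Lemma~\ref{lem:scalars}.

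The terms with $F^-\ne\varnothing$ involve smaller forests, so they are controlled. The remaining term is $A_\varnothing(\iota)I_{F,b}$, and $A_\varnothing(\iota)\ge A_\varnothing(0)\ge c$. Hence $I_{F,b}$ is controlled.
\end{proof}

\subsection{Expansion in the signature}

Let $I_F^0$ be the integral of $\prod_v(y^{j(v)}\omega_{r(v)})(s_v)$ over the same domain, with $b=0$. Splitting by the order of the times shows that $I_F^0$ is a fixed linear combination of the $S_w$ with $|w|=|F|$. All these words begin with a nonzero letter, because the earliest vertex has rank zero and $\omega_0=y$.

\begin{lemma}\label{lem:freeze}
Let $|F|=k<K$. If $S_w$ is controlled for all $|w|>k$, then $I_F^0$ is controlled.
\end{lemma}
\begin{proof}
For $s\in[\theta,1]$, let $S_w(s)$ be the iterated integral over $(\theta,s)$, with $S_\varnothing=1$. Say that a functional $g(s)$ has \emph{order} $l$ if, uniformly,
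\[
 g(s)=\sum_{l\le|w|<K}c_wS_w(s)+O(\eps^K),
\]
with bounded coefficients that depend neither on $s$ nor on the late history. The product $S_w(s)S_{w'}(s)$ is the sum of $S_{w''}(s)$ over all interleavings $w''$ of $w$ and $w'$, as one sees by ordering the integration variables. So orders add under multiplication. If $g$ has order $l$ and $0\le j\le m$, then $\int_\theta^sg\,y^j$ has order $l+1$.

By Taylor expansion at $\theta$, the function $1/s$ has order $0$, since $(s-\theta)^i/i!=S_{0^i}(s)$. Therefore $\log\bar\rho(s)=\int_\theta^sy(u)\,\mathrm du/u$ has order $1$. It follows that $\bar\rho-1$ and $W-W(\theta)$ have order $1$. Replacing $\bar\rho$ by $1$ and $W$ by $W(\theta)$ in the $k$-fold integral $I_{F,0}$ thus changes it by a functional of order $k+1$, evaluated at $s=1$. By assumption this change is controlled. The replacement gives $W(\theta)^{\sum_vj(v)}I_F^0$, where $W(\theta)=\theta/(my_0+1)\ge c$. Lemma~\ref{lem:forests} finishes the proof.
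\end{proof}

\subsection{Recovering every word}

The \emph{degree} of a word is the sum of its letters. Order the words of a given length lexicographically, using the order $1\prec2\prec\dots\prec m\prec0$ on letters.

\begin{lemma}\label{lem:triangular}
Let $w$ begin with a nonzero letter. There is a typed forest $F$ with $|F|=|w|$ such that $I_F^0$ equals a positive multiple of $S_w$ plus a combination of terms $S_{w'}$, where each $w'$ has larger degree than $w$, or has the same degree and satisfies $w'\prec w$.
\end{lemma}
\begin{proof}
Write $w=j_10^{r_1}\cdots j_p0^{r_p}$ with all $j_i\ge1$. The forest consists of $p$ groups of siblings $B_1,\dots,B_p$. The group $B_i$ contains a vertex $v_i$ of type $j_i-1$ and $r_i$ vertices of type $0$. The members of $B_1$ are the roots, and those of $B_{i+1}$ point to $v_i$.

As a polynomial in $y$, $\omega_0=y$, while $\omega_r$ has a positive constant term for $r\ge1$. So each admissible order of $F$ contributes exactly one word of minimal degree, with a positive coefficient. In this word, $v$ gives the letter $j(v)+1$ if it is the earliest of its group, and $j(v)$ otherwise. Its degree is $\sum_ij_i$, the degree of $w$. Listing the groups in turn, each starting with its $v_i$, gives $w$ itself.

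It remains to show that the word $w'$ of any admissible order satisfies $w'\preceq w$. Suppose that $w'$ agrees with $w$ on the first $i-1$ blocks, and that these positions are occupied by $B_1\cup\dots\cup B_{i-1}$. The next vertex lies in $B_i$, since all later groups come after $v_i$. It gives the letter $j_i$ or $1$. If this letter is not $j_i$, then $w'\prec w$. Otherwise, consider the next $r_i$ letters. If one of them is nonzero, then $w'\prec w$. If all are zero, none of these vertices is the earliest of its group, so they are the remaining members of $B_i$. The claim follows by induction on $i$.
\end{proof}

We now show that all words of length $k$ are controlled, by downward induction on $k$. This is clear for $k\ge K$. Let $k<K$ and assume it for longer words. By Lemma~\ref{lem:freeze}, $I_F^0$ is controlled whenever $|F|=k$. Apply Lemma~\ref{lem:triangular} in order of decreasing degree and, within each degree, in increasing lexicographic order. This shows that every word of length $k$ with a nonzero first letter is controlled.

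Next let $w=0^rju$ with $r\ge1$ and $j\ne0$. Since $S_0=\eps$, interleaving the letter $0$ with $0^{r-1}ju$ gives
\[
 \eps\,S_{0^{r-1}ju}=r\,S_w+\sum S_{w'},
\]
where each $w'$ has length $k$ and begins with exactly $r-1$ zeros. The left side is controlled, thanks to the last term in $\xi$. Induction on $r$ shows that $S_w$ is controlled. Finally, $S_{0^k}=\eps^k/k!$ does not depend on the history. \qed

\section{Remaining proofs}\label{app:rest}

\subsection{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

\subsubsection{Lower bounds}

Passing to a subsequence, assume $\ell_n=O(\ell_n^*)$. We exhibit a late history in $\mathcal A_n(\ell_n)$ whose signature distance to a constant history is bounded, and tends to zero if $\ell_n=o(\ell_n^*)$. Theorem~\ref{thm:main}, with $\gamma=9/10$, then gives both negative statements.

For $m\ge2$, jump from one endpoint of $J$ to the other after time $n-\ell_n$. With $\Delta_n=\ell_n$, we have $d_n\le\ell_n/\sqrt n$.

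For $m=1$, let $y_-$ and $y_+$ correspond to the endpoints of $J$. Choose $\delta_0$ so that $y_0=(y_-+y_+)/2$. Take $\Delta_n=4\ell_n$ and let $y$ take the values $y_+,y_-,y_-,y_+$ on four consecutive blocks of $\ell_n$ steps. Then $S_0$ and $S_1$ are the same as for the constant history. So are $S_{00}=S_0^2/2$ and $S_{11}=S_1^2/2$. By symmetry, $S_{01}=S_{10}=S_0S_1/2$ for both histories. Only words of length at least three can differ, so $d_n\le\sqrt n\,(4\ell_n/n)^3=64(\ell_n/\ell_n^*)^3$.

\subsubsection{The form of the test}

We will construct a quadratic polynomial $\Phi(z)$ whose coefficients are fixed linear combinations of the $p_P$ with $|P|\le5$. With $\mathcal Z=[0,2m+1/\kappa]$, it satisfies:
\begin{itemize}
\item[(a)] $\min_{\mathcal Z}\Phi=0$ for every constant history;
\item[(b)] on $\mathcal A_n(\ell)$, $\min_{\mathcal Z}\Phi\ge c(\ell/n)^3$ if $m=1$, and $\min_{\mathcal Z}\Phi\ge c\,\ell/n$ if $m\ge2$.
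\end{itemize}
Let $\hat\Phi$ be obtained by replacing each $p_P$ by $\hat p_P$. By Proposition~\ref{prop:moments}, $\EE_\delta\sup_{\mathcal Z}|\hat\Phi-\Phi|\le Cn^{-1/2}$ for all histories. Reject when
\[
 \sqrt n\,\min_{\mathcal Z}\hat\Phi>(\ell_n/\ell_n^*)^{1/2}.
\]
If $\ell_n/\ell_n^*\to\infty$, then (a), (b) and Markov's inequality show that both errors tend to zero uniformly.

In the constructions below we write $W(s)=\int_0^s\rho^m$. Recall that $s\le\rho(s)\le1$.

\subsubsection{Trees}

For $m=1$ we have $\omega_0=y$, $\omega_1=1$ and $\omega_2=2-y$. Put
\[
 \langle f,g\rangle=\int_{0<s_1<s_2<s_3<1}W(s_1)y(s_1)f(s_2)g(s_3)\dd s_1\dd s_2\dd s_3 .
\]
Listing the admissible orders in \eqref{eq:pP} gives
\[
 p_a=\langle y,y\rangle,\qquad p_b=2\langle y,1\rangle,\qquad p_c=\langle y,1\rangle+2\langle1,y\rangle,\qquad p_d=6\langle1,2-y\rangle .
\]
Both sides of \eqref{eq:sos} therefore equal $2\langle y-z,y-z\rangle$. Call this polynomial $\Phi(z)$. For a constant history it vanishes at $z=y$, which proves (a).

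For a history in $\mathcal A_n(\ell)$ and any $z$, the function $y-z$ is a constant of modulus at least $c$ on one of the two intervals adjacent to $\tau/n$. This interval has length $\ell/n$ and lies in $[\theta_0,1]$, where $Wy\ge c$. On it, $\int_s^1(y-z)$ is affine with slope at least $c$ in modulus. The integral of its square is at least $c^2(\ell/n)^3/12$, which proves (b).

\subsubsection{Graphs with \texorpdfstring{$m\ge2$}{m at least 2}}

Let $W_2(s)=\int_0^sy\rho^{m-1}W$. Consider a vertex $v$ with time $s$, and three ways to use one of its outgoing edges in a pattern:
\[
 v\to u,\qquad v\to u\to u',\qquad v\to u\leftarrow u' .
\]
Integrating out $u$ and $u'$ in \eqref{eq:pP} gives, respectively, the factors
\[
 \varphi_1=yW,\qquad \varphi_2=yW_2,\qquad \varphi_3=\omega_1W_2+yW\int_s^1\rho^{m-1}\omega_1 .
\]
The two terms of $\varphi_3$ correspond to $u'$ being earlier or later than $v$. Attaching two such pieces to $v$, of kinds $i$ and $j$, gives a pattern with at most five vertices and density $\int_0^1\rho^{m-2}\varphi_i\varphi_j$. So the polynomial
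\[
 \Phi(z)=\int_0^1\rho^{m-2}\big(m\varphi_3-\varphi_1+(z-m+1)\varphi_2\big)^2
\]
has the required form.

We have $m\omega_1=1+(m-1)y$ and $(s\rho^{m-1})'=m\rho^{m-1}\omega_1$. Hence $m\int_s^1\rho^{m-1}\omega_1=1-s\rho^{m-1}$, and
\[
 \Phi(z)=\int_0^1\rho^{m-2}\,(yW_2)^2\Big(\frac1y-R+z\Big)^2,\qquad R(s)=\frac{s\rho(s)^{m-1}W(s)}{W_2(s)} .
\]
For a constant history, $\rho(s)=s^y$, and direct integration gives $R=2m-1+2/y$. So $\Phi$ vanishes at $z=2m-1+1/y\in\mathcal Z$, which proves (a).

For any history, $W_2\ge c$ on $[\theta_0,1]$, and $R$ is Lipschitz there with a uniform constant. For a history in $\mathcal A_n(\ell)$, the function $1/y$ jumps at $\tau/n$ by at least a fixed $\alpha'>0$. Choose a constant $c_0$ such that $|R(s)-R(\tau/n)|\le\alpha'/4$ for all $s\in[\theta_0,1]$ within distance $c_0$ of $\tau/n$. For any $z$, we then have $|1/y-R+z|\ge\alpha'/4$ on one of the two intervals of length $\min(\ell/n,c_0)$ adjacent to $\tau/n$. This proves (b). \qed

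\subsection{Proofs of Corollaries~\ref{cor:TM} and~\ref{cor:est}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:TM}]
Take $\Delta_n=2^{k-1}\ell_n$. By scaling, $S_w$ is $(\ell_n/n)^{|w|}$ times the corresponding integral for blocks of unit length. It suffices to show that the shortest word on which these integrals differ has length $k$. Indeed, this gives $d_n\asymp\sqrt n\,(\ell_n/n)^k=(\ell_n/n^{1-1/(2k)})^k$.

Let $U_k$ and $V_k$ be the series $\sum_wS_w\,e_{w_1}\cdots e_{w_{|w|}}$ of $u_k$ and $v_k$, with blocks of unit length, in noncommuting variables $e_0,\dots,e_m$. Splitting the domain of integration shows that concatenation corresponds to multiplication. Hence
\[
 U_{k+1}-V_{k+1}=U_kV_k-V_kU_k=[U_k-V_k,\,V_k-1].
\]
The linear parts of $U_1$ and $V_1$ are $a_0=\sum_jy_0^je_j$ and $a_1=\sum_jy_1^je_j$, which are linearly independent. For $k\ge2$, the linear part of $V_k$ is $2^{k-2}(a_0+a_1)$. Put $f=a_0-a_1$ and $g=a_0+a_1$, and note that $[f,a_1]=\frac12[f,g]$. By induction, $U_k-V_k$ has no term of degree below $k$, and its part of degree $k$ is a positive multiple of $[\cdots[[f,g],g],\dots,g]$. This bracket is not zero, since the monomial $fg^{k-1}$ appears in it with coefficient one.
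\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Put $h=y_1-y_0$ and $x=\ell/n$, so that $|h|\ge c$. For the upper bound, take $\Delta_n=\lfloor n^\gamma\rfloor$. Then
\[
 S_1-y_0S_0=hx,\qquad S_{10}-y_0S_{00}=hx^2/2,
\]
and, when $m\ge2$,
\[
 S_2-2y_0S_1+y_0^2S_0=h^2x .
\]
By Theorem~\ref{thm:main}, these quantities can be estimated with error $O_{\PP}(n^{-1/2})$, uniformly. For $m\ge2$, use $h=(h^2x)/(hx)$, which is consistent when $\sqrt n\,x\to\infty$. For $m=1$, use $h=(hx)^2/(hx^2)$, which is consistent when $\sqrt n\,x^2\to\infty$. The value of $h$ determines $\delta_1$ continuously.

For the lower bound, take $\Delta_n=2\ell_n$ and compare the histories with parameters $(h,\ell_n)$ and $(h/2,2\ell_n)$. For a suitable fixed $h$, both are admissible when $\alpha$ is small. We always have $d_n\le2\ell_n/\sqrt n$. When $m=1$, the words of length one agree, so $d_n\le4\ell_n^2/n^{3/2}$. If the condition of the corollary fails, $d_n$ is bounded along a subsequence. The two laws are then contiguous along it, and no estimator is consistent under both.
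\end{proof}

\begin{thebibliography}{99}
\bibitem{Aldous} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{BBGN} B. Balle, J. Bell, A. Gasc\'on and K. Nissim. The privacy blanket of the shuffle model. \emph{CRYPTO} (2019).
\bibitem{BBC} S. Banerjee, S. Bhamidi and I. Carmichael. Fluctuation bounds for continuous time branching processes and evolution of growing trees with a change point. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286 (1999).
\bibitem{BM} K. Beauchard and F. Marbach. Quadratic obstructions to small-time local controllability for scalar-input systems. \emph{J. Differential Equations} 264 (2018).
\bibitem{BBCH} G. Bet, K. Bogerd, R. M. Castro and R. van der Hofstad. Detecting a late changepoint in the preferential attachment model. \emph{Bernoulli} 32 (2026).
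\bibitem{BJN} S. Bhamidi, J. Jin and A. Nobel. Change point detection in network models: preferential attachment and long range dependence. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{Chen} K.-T. Chen. Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. \emph{Ann. of Math.} 65 (1957).
\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson. Quasi-random graphs. \emph{Combinatorica} 9 (1989).
\bibitem{CWZ} D. Cirkovic, T. Wang and X. Zhang. Likelihood-based inference for random networks with changepoints. arXiv:2206.01076.
\bibitem{CX} H. Crane and M. Xu. Inference on the history of a randomly growing tree. \emph{J. R. Stat. Soc. B} 83 (2021).
\bibitem{DGX} H. Du, S. Gong and J. Xu. A proof of the changepoint detection threshold conjecture in preferential attachment models. \emph{COLT} (2025). arXiv:2502.00514.
\bibitem{FMT} V. Feldman, A. McMillan and K. Talwar. Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. \emph{FOCS} (2021).
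\bibitem{GV} F. Gao and A. van der Vaart. On the asymptotic normality of estimating the affine preferential attachment network models with random initial degrees. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{KNG} I. Kaddouri, Z. Naulet and \'E. Gassiat. On the impossibility of detecting a late change-point in the preferential attachment random graph model. arXiv:2407.18685.
\bibitem{KR} P. L. Krapivsky and S. Redner. Organization of growing random networks. \emph{Phys. Rev. E} 63 (2001).
\bibitem{Manvel} B. Manvel, A. Meyerowitz, A. Schwenk, K. Smith and P. Stockmeyer. Reconstruction of sequences. \emph{Discrete Math.} 94 (1991).
\bibitem{Ree} R. Ree. Lie elements and an algebra associated with shuffles. \emph{Ann. of Math.} 68 (1958).
\end{thebibliography}

\end{document}
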